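\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}[1]{\noindent{\bf #1.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf A characterization of the Riesz distributions\\ without a prescribed cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.} Let $X$ and $Y$ be independent random vectors of $\R^n$ with densities, and let $g$ be a measurable map into $GL(n,\R)$ such that $g(v)v$ is constant. We determine all the cases in which the quotient $g(X+Y)X$ is independent of the sum $X+Y$. No cone and no group are given, and no regularity is required of $g$ or of the densities. The independence produces a homogeneous convex domain in the sense of Vinberg, and each density is a generalized power multiplied by $e^{-\sigma}$, where $\sigma$ is the support function of this domain. The solutions are thus the Riesz distributions on homogeneous cones and certain Gaussian variance-mean mixtures of them. In particular, a proper convex cone is the support of such a pair if and only if it is homogeneous.

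\medskip
\noindent{\it Keywords:} Lukacs theorem, division algorithm, homogeneous convex domain, Riesz distribution, Wishart distribution, functional equation.}

\section{Introduction}

Lukacs (1955) proved that two independent, positive, non-degenerate random variables $X$ and $Y$ are gamma distributed, with a common scale, as soon as $X/(X+Y)$ is independent of $X+Y$. Marsaglia (1989) showed that positivity need not be assumed: up to a common change of sign, it follows from the independence. In several dimensions the quotient is defined by a division algorithm, that is, by linear maps $g(v)$ which send $v$ to a fixed vector $e$. One then asks when
$$V=X+Y\qquad\text{and}\qquad U=g(V)X$$
are independent. Olkin and Rubin (1962), for positive definite matrices, and Casalis and Letac (1996), for symmetric cones, obtained the Wishart distributions under the further hypothesis that the law of $U$ is invariant by rotations. Bobecka and Weso{\l}owski (2002) exchanged this hypothesis for smooth positive densities, with the algorithm given by the symmetric square root. Hassairi, Lajmi and Zine (2008) found that the answer then depends on the algorithm: the Cholesky decomposition leads to the larger class of Riesz distributions. Boutouria (2009) and Boutouria, Hassairi and Massam (2011) carried the two kinds of theorem over to homogeneous cones. Ko{\l}odziejek (2016) treated continuous positive densities on an irreducible symmetric cone, for any algorithm which is differentiable and homogeneous. He described the densities through a Cauchy equation attached to the algorithm, and asked whether laws other than Riesz laws can arise.

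In all these multivariate results, a homogeneous cone is given in advance and the algorithm takes its values in the automorphism group of that cone. They do not tell us which random vectors have the independence property, nor whether the cone is a necessity or a convenience. We answer these two questions for all absolutely continuous laws on $\R^n$ and all measurable algorithms with values in $GL(n,\R)$. We show that $U$ and $V$ can be independent only if the densities of $X$ and $Y$ have the form
$$\delta_1(x)e^{-\sigma(x)}\mathbf 1_\Omega(x),\qquad \delta_2(x)e^{-\sigma(x)}\mathbf 1_\Omega(x).$$
Here $\sigma$ is the support function of a homogeneous convex domain, $\Omega$ is the interior of the set where $\sigma$ is finite, and $\delta_1,\delta_2$ are generalized powers. Every homogeneous convex domain occurs, and we also find all the admissible algorithms. When the domain is a translated cone, $\sigma$ is linear and we recover the Riesz distributions on homogeneous cones. The other domains give solutions which lie in no proper cone. These are laws of pairs $(W,Z)$, where $W$ has a Riesz distribution and, given $W$, the vector $Z$ is Gaussian with mean and covariance linear in $W$. The existence of the densities cannot be dropped in this generality, as an example in Section 3 shows.

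The earlier proofs start from a functional equation between regular functions on a known cone. Most of our work consists in reaching such an equation. We first use a theorem of Bony (1969) on closed sets invariant by vector fields to prove that the supports are cones. We then condition $Y$ to lie near the vertex. A closed subgroup of $GL(n,\R)$ with an open orbit appears and yields a doubling inequality, from which the continuity of the densities and the convexity of the supports follow. In solving the resulting equation we borrow from Hassairi, Lajmi and Zine (2008) and Ko{\l}odziejek (2016) the idea of letting one variable tend to the vertex. The last step concerns an exponential family which is invariant by a group, a subject studied by Casalis (1991), by Ishi and Ko{\l}odziejek (2019) and, in geometric form, by Shima (1980).

\section{Riesz distributions on homogeneous convex domains}

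Let $E=\R^n$, with scalar product $\ip xy$. We write $h^*$ for the adjoint of an endomorphism $h$, and $hP$ for the image of a measure $P$ by $h$. A cone is a set invariant by multiplication by positive scalars. A convex cone is proper if its closure contains no line. We shall often use the convergence of types (see Billingsley (1966)), in the following form.

\stat{Lemma 2.1}{Let $P$ and $P'$ be probabilities with densities. Suppose that $P_j\to P$ and $h_jP_j\to P'$ weakly, with $h_j\in GL(E)$. Then $(h_j)$ is relatively compact in $GL(E)$, and each of its limit points $h$ satisfies $hP=P'$. In particular, the stabilizer of $P$ in $GL(E)$ is compact.}

\pf{Proof} If $\|h_j\|\to\infty$ along a subsequence, then a limit point $k\neq0$ of $h_j/\|h_j\|$ sends $P$ to the Dirac mass at $0$. This is impossible, since $P(\ker k)=0$. The same argument bounds $h_j^{-1}$, and the rest is clear. \eop

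A \emph{homogeneous convex domain} is a nonempty open convex set $\D\subset E$ which contains no line and on which its affine automorphisms act transitively. We always suppose that $0\in\D$. The support function
$$\sigma(x)=\sup_{\eta\in\D}\ip\eta x$$
is then at least a positive multiple of $|x|$. The interior $\Omega$ of $\{\sigma<\infty\}$ is a nonempty open convex cone, which need not be proper. Let $G(\D)$ be the group of the $h\in GL(E)$ such that $h\Omega=\Omega$ and, for some $\ell_h\in E$,
\begin{equation}\label{cocycle}
\sigma(hx)=\sigma(x)+\ip{\ell_h}{x},\qquad x\in\Omega .
\end{equation}
This means that $h^*\D=\D+\ell_h$. Hence the formula
\begin{equation}\label{action}
h\cdot\eta=(h^*)^{-1}(\eta+\ell_h)
\end{equation}
identifies $G(\D)$ with the group of affine automorphisms of $\D$.

A linear group is triangular if it consists of triangular matrices in some real basis. We use three theorems of Vinberg (1961, and 1963, Chapters I and II).

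\begin{itemize}
\item[(V1)] The identity component of a real algebraic subgroup of $GL(E)$ is a product $TK$, where $T$ is a connected triangular subgroup and $K$ is a compact subgroup.
\item[(V2)] The affine automorphism group of a homogeneous convex domain has a connected triangular subgroup which is simply transitive on the domain. Any two such subgroups are conjugate.
\item[(V3)] Every homogeneous convex domain is affinely equivalent to a real Siegel domain $\{(\xi,\zeta)\in\R^p\times\R^q:\ \xi-\frac12Q(\zeta)\in C\}$. Here $C$ is a proper open convex cone, $q\ge0$, and $Q$ is a quadratic map with $Q(\zeta)\in\overline C\setminus\{0\}$ for $\zeta\ne0$.
\end{itemize}

The actions of $G(\D)$ on $\D$ and on $\Omega$ are isomorphic. Indeed, the integral $\int_\Omega e^{\ip\eta x-\sigma(x)}dx$ is finite for $\eta\in\D$. It is infinite for $\eta\notin\D$, since the convex set $\{x:\sigma(x)-\ip\eta x<1\}$ then contains a ray and has interior points. The corresponding exponential family is therefore regular, and its mean is a bijection from $\D$ onto $\Omega$ (Barndorff-Nielsen (1978), Theorem 9.2). By (\ref{cocycle}) and (\ref{action}), this bijection commutes with $G(\D)$.

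We call \emph{triangular group of $\D$} any connected triangular subgroup $T$ of $G(\D)$ which is transitive on $\Omega$. Such groups exist by (V2). They are simply transitive. In fact the stabilizer of $v\in\Omega$ in $G(\D)$ preserves the probability on $\Omega\cap(v-\Omega)$ with density proportional to $e^{-\sigma(x)-\sigma(v-x)}$. It is thus compact, while $T$ has no nontrivial bounded subgroup.

A \emph{generalized power} for $T$ is a positive continuous function $\delta$ on $\Omega$ such that $\delta\circ t$ is proportional to $\delta$ for each $t\in T$. It is homogeneous, because for $s>0$ the ratio $\delta(sx)/\delta(x)$ is invariant by $T$. When $\delta e^{-\sigma}$ is integrable on $\Omega$, as it is for $\delta=1$, we define the \emph{Riesz distribution}
\begin{equation}\label{riesz}
R(\D,\delta)(dx)=\text{const}\cdot\delta(x)\,e^{-\sigma(x)}\,\mathbf 1_\Omega(x)\,dx .
\end{equation}

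Suppose that $\Lambda$ is a proper homogeneous cone, that $\theta$ belongs to its open dual cone $\Lambda^*$, and that $\D=\theta-\Lambda^*$. Then $\Omega=\Lambda$ and $\sigma(x)=\ip\theta x$, and (\ref{riesz}) is the absolutely continuous Riesz (or Wishart) distribution on $\Lambda$ with scale parameter $\theta$. See Gindikin (1964), Andersson and Wojnar (2004) and, for symmetric cones, Hassairi and Lajmi (2001). The general case reduces to this one in the following way.

\stat{Proposition 2.2}{Let $\D$ be a homogeneous convex domain. There are linear coordinates $x=(w,z)\in\R^p\times\R^q$, a proper homogeneous cone $\Lambda\subset\R^p$, vectors $\theta\in\Lambda^*$ and $b\in\R^q$, and a linear map $\varphi$ from $\R^p$ to the symmetric $(q,q)$ matrices, positive definite on $\Lambda$, such that $\Omega=\Lambda\times\R^q$ and the following holds. If $(W,Z)\sim R(\D,\delta)$, then $W$ has a Riesz distribution on $\Lambda$ with scale parameter $\theta$, and the law of $Z$ given $W$ is $N(\varphi(W)b,\varphi(W))$.}

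\pf{Proof} By (V3), a linear change of $x$ and the dual change of $\eta$ give
$$\D=\{(\xi,\zeta):\ a-\xi-\tfrac12Q(\zeta+b)\in C\}$$
for some $a$ and $b$. Put $\Lambda=C^*$ and $\theta=a-\frac12Q(b)$. Then $\theta\in C$, since $0\in\D$. Define $\varphi$ by $\ip{\varphi(w)\zeta}{\zeta}=\ip{Q(\zeta)}{w}$. Maximizing in $\xi$ and then in $\zeta$, we find $\Omega=\Lambda\times\R^q$ and
\begin{equation}\label{siegel}
\sigma(w,z)=\ip\theta w+\tfrac12\ip{z-\varphi(w)b}{\varphi(w)^{-1}(z-\varphi(w)b)} .
\end{equation}
The group $T$ preserves $N=\{0\}\times\R^q$, the largest subspace contained in $\overline\Omega$. It therefore induces on $E/N=\R^p$ a connected triangular group $T'$, which is transitive on $\Lambda$.

Fix $x_0\in\Omega$, take $t\in T$ with $tx_0=2x_0$, and put $k=t/2$. Then $kx_0=x_0$, $\delta\circ k=\delta$, and $\sigma\circ k-\sigma/2$ is linear. The restriction of $\sigma$ to $x_0+N$ is a polynomial of degree two with a positive definite quadratic part, and $k$ halves this quadratic part. Hence, for $y\in N$, we have $k^jy\to0$ and $\delta(x_0+y)=\delta(x_0+k^jy)\to\delta(x_0)$. Thus $\delta$ depends on $w$ only, and it is a generalized power for $T'$.

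Comparing the quadratic parts along $N$ in (\ref{cocycle}) gives $\det\varphi(t'w)=(\det t|_N)^2\det\varphi(w)$, where $t'$ is induced by $t\in T$. So $\det\varphi$ is also a generalized power for $T'$. By (\ref{siegel}), the conditional law of $Z$ is as stated, and the density of $W$ is proportional to $\delta(w)(\det\varphi(w))^{1/2}e^{-\ip\theta w}$. \eop

We now define the quotient. A \emph{division algorithm} is a measurable map $g$, from a Borel subset of $E$ into $GL(E)$, such that $g(v)v$ is a constant vector $e$. Nothing else is required of $g$. For instance, a triangular group $T$ and a point $e\in\Omega$ define the algorithm $g(te)=t^{-1}$.

To give an example with matrices, let $E$ be the space of pairs $(w,z)$, where $w$ is a symmetric $(r,r)$ matrix and $z$ is an $(r,m)$ matrix. Let $\D$ be the set of the $(\xi,\zeta)$ such that $I-\xi-\frac12\zeta\zeta^*$ is positive definite. Then
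$$\sigma(w,z)=\tr w+\tfrac12\tr(z^*w^{-1}z).$$
A triangular group consists of the maps $(w,z)\mapsto(twt^*,\,tz+twt^*c)$, where $t$ is lower triangular with positive diagonal and $c$ is an $(r,m)$ matrix. Under $R(\D,\delta)$, the matrix $W$ has a Riesz distribution and the columns of $Z$ are, given $W$, independent and $N(0,W)$. For $v=(v_1,v_2)$ with $v_1=tt^*$, the algorithm is
$$g(v)(w,z)=\big(t^{-1}w(t^*)^{-1},\ t^{-1}(z-wv_1^{-1}v_2)\big).$$
For $r=1$ these laws belong to the gamma-Gaussian families of Casalis (1996).

\section{Characterization of the Riesz distributions}

Let $\delta_1,\delta_2$ be generalized powers for the same triangular group $T$ of $\D$. We denote by $G(\D,\delta_1,\delta_2)$ the group of the $h\in G(\D)$ such that
$$\delta_i(hx)=\chi_i(h)\,\delta_i(x),\qquad x\in\Omega,\ i=1,2,$$
for some constants $\chi_i(h)>0$. It contains $T$. We begin with the direct statement, which is easy.

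\stat{Theorem 3.1}{Let $X\sim R(\D,\delta_1)$ and $Y\sim R(\D,\delta_2)$ be independent, with densities $f_1$ and $f_2$. Let $g$ be a division algorithm such that, for some $g_0\in GL(E)$,
\begin{equation}\label{coset}
g(v)\in g_0\,G(\D,\delta_1,\delta_2)\quad\text{for almost all }v\in\Omega .
\end{equation}
Then $U=g(X+Y)X$ and $V=X+Y$ are independent, and $V$ has a Riesz distribution associated with $\D$ and $T$. If $g_0=I$, the density of $U$ is proportional to $f_1(u)f_2(e-u)$.}

\pf{Proof} Replacing $g$ by $g_0^{-1}g$, we may suppose that $g_0=I$, so that $e\in\Omega$. Put $h=g(v)^{-1}$. Then $he=v$ and $\ip{\ell_h}e=\sigma(v)-\sigma(e)$. By Fubini's theorem, the density of $(U,V)$ at $(u,v)$ is
$$|\det h|\,f_1(hu)f_2(h(e-u))=|\det h|\,\chi_1(h)\chi_2(h)\,e^{\sigma(e)-\sigma(v)}\cdot f_1(u)f_2(e-u).$$
This is the product of a function of $v$ and a function of $u$. The choice $g(te)=t^{-1}$ shows that the density of $V$ has the form (\ref{riesz}). \eop

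Our main result says that there is no other case of independence.

\stat{Theorem 3.2}{Let $X$ and $Y$ be independent random vectors of $E$ with densities. Let $g$ be a division algorithm defined on a set which contains $V=X+Y$ almost surely, and put $U=g(V)X$. If $U$ and $V$ are independent, then there exist a homogeneous convex domain $\D$, a triangular group $T$ of $\D$ and generalized powers $\delta_1,\delta_2$ for $T$ such that
$$X\sim R(\D,\delta_1),\qquad Y\sim R(\D,\delta_2).$$
Moreover, $g$ satisfies (\ref{coset}) for some $g_0\in GL(E)$.}

The proof rests on a regularity theorem and on the solution of a functional equation. Both are proved in Section 4. To state them, consider two probability densities $f_1,f_2$ on $E$ and put, for every $v\in E$,
$$m_v(x)=f_1(x)f_2(v-x),\qquad \rho(v)=\int\sqrt{m_v(x)}\,dx,\qquad O=\{v:\rho(v)>0\}.$$
Since $\sqrt{f_1}$ and $\sqrt{f_2}$ are in $L^2$, the map $v\mapsto\sqrt{m_v}$ is continuous from $E$ to $L^1$. Hence $\rho$ is continuous and $O$ is open. For $v,v'\in O$, let $H(v,v')$ be the set of the $h\in GL(E)$ such that, for some constant $c>0$,
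\begin{equation}\label{H}
hv=v'\quad\text{and}\quad m_{v'}(hx)=c\,m_v(x)\ \text{ for almost all }x .
\end{equation}
These objects do not change if the $f_i$ are modified on null sets or exchanged. We consider the condition
\begin{itemize}
\item[(L)] there is a set $O'\subset O$, with $O\setminus O'$ of Lebesgue measure zero, such that $H(v,v')\neq\emptyset$ for all $v,v'\in O'$.
\end{itemize}

\stat{Theorem 3.3}{Under (L), the set $O$ is an open convex cone $\Omega$. After modification on null sets, $f_1$ and $f_2$ are continuous and positive on $\Omega$ and vanish outside $\Omega$. For all $v,v'\in\Omega$, the set $H(v,v')$ is nonempty, and each $h\in H(v,v')$ satisfies $h\Omega=\Omega$ and
\begin{equation}\label{FE}
f_1(hx)f_2(hy)=c\,f_1(x)f_2(y)\qquad\text{for all }x,y\in\Omega\text{ with }x+y=v,
\end{equation}
where $c$ is the constant in (\ref{H}).}

\stat{Theorem 3.4}{Under (L), we have $f_i=\delta_ie^{-\sigma}$ on $\Omega$ for $i=1,2$, where $\sigma$ is continuous and homogeneous of degree one, and $\delta_1,\delta_2$ are positive, continuous and homogeneous. For all $v,v'\in\Omega$ and $h\in H(v,v')$, the function $\sigma\circ h-\sigma$ is linear and $\delta_i\circ h$ is proportional to $\delta_i$.}

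\pf{Proof of Theorem 3.2} Let $f_1,f_2$ be the densities of $X,Y$. The law of $V$ is equivalent to Lebesgue measure on $O$, and the law of $X$ given $V=v$ has a density proportional to $m_v$. By independence, $g(v)$ sends this conditional law to the law of $U$ for all $v$ in a subset $O'$ of full measure in $O$. Thus
\begin{equation}\label{gg}
g(v')^{-1}g(v)\in H(v,v'),\qquad v,v'\in O',
\end{equation}
and (L) holds. Let $\Omega,\sigma,\delta_1,\delta_2$ be given by Theorems 3.3 and 3.4. Let $G$ be the group of the $h\in GL(E)$ which preserve $\Omega$, satisfy (\ref{cocycle}) for some $\ell_h$, and satisfy $\delta_i\circ h=\chi_i(h)\delta_i$ for some constants $\chi_i(h)$. It is closed in $GL(E)$, and $\ell_h$ and $\chi_i(h)$ are continuous in $h$. It contains every $H(v,v')$, so it is transitive on $\Omega$.

\medskip
{\it The domain.} Put
$$L(\eta)=\int e^{\ip\eta x}f_1(x)\,dx,\qquad \D=\{\eta: L(\eta)<\infty\}.$$
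The set $\D$ is convex and contains $0$. For $\eta\in\D$, let $R_\eta$ be the probability with density $e^{\ip\eta x}f_1(x)/L(\eta)$. Formula (\ref{action}) defines a continuous affine action of $G$ on $E$, and
$$e^{\ip{h\cdot\eta}{hx}}f_1(hx)=\chi_1(h)\,e^{\ip\eta x}f_1(x).$$
Therefore $G$ preserves $\D$, and
\begin{equation}\label{tilt}
L(h\cdot\eta)=\chi_1(h)|\det h|\,L(\eta),\qquad hR_\eta=R_{h\cdot\eta}.
\end{equation}

For $v\in\Omega$, the function $\eta\mapsto\log L(\eta)-\ip\eta v$ is lower semicontinuous on $E$ and strictly convex on $\D$. It tends to $+\infty$ at infinity, because $v$ is interior to the support of $X$. So it has a unique minimum point $\hat\eta(v)\in\D$. By (\ref{tilt}), $\hat\eta(hv)=h\cdot\hat\eta(v)$ for $h\in G$. The map $\hat\eta$ is continuous, since the orbit maps of the transitive Lie group $G$ are open.

The map $\hat\eta$ is also injective. Indeed, a fibre $\{v:\hat\eta(v)=\eta\}$ is convex. Any two of its points are related by an $h\in G$ with $h\cdot\eta=\eta$, hence with $hR_\eta=R_\eta$. By Lemma 2.1, all such $h$ preserve one Euclidean norm. The fibre is then a convex subset of a sphere, that is, a single point. By invariance of domain, the orbit $\D_0=\hat\eta(\Omega)$ is open in $E$.

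Suppose that $\D_0\ne\D$, and fix $\eta_0\in\D_0$. By convexity, some point $\eta\in\D\setminus\D_0$ is the limit of points $\eta_j=h_j\cdot\eta_0$ of the segment $[\eta_0,\eta]$, with $h_j\in G$. By dominated convergence, $h_jR_{\eta_0}=R_{\eta_j}\to R_\eta$. By Lemma 2.1, a subsequence of $(h_j)$ converges to some $h\in G$. Then $\eta=h\cdot\eta_0\in\D_0$, a contradiction. Hence $\D$ is open and $G$ is transitive on $\D$.

Let $\sigma_\D$ be the support function of $\D$. If $\ip\eta x>\sigma(x)$ at some $x\in\Omega$, then $L(\eta)=\infty$, by the homogeneity of $\sigma$ and $\delta_1$. So $\sigma_\D\le\sigma$ on $\Omega$. Since $G$ preserves $\D$, the function $\sigma_\D$ satisfies (\ref{cocycle}) with the same $\ell_h$ as $\sigma$. Thus $\sigma-\sigma_\D$ is constant on $\Omega$, and it vanishes by homogeneity. If $x\notin\overline\Omega$, there is $\xi$ with $\ip\xi x>0$ and $\ip\xi\cdot\le0$ on $\Omega$. All positive multiples of $\xi$ lie in $\D$, so that $\sigma_\D(x)=\infty$. Therefore $\Omega$ is the interior of $\{\sigma_\D<\infty\}$. As $\Omega$ is nonempty, $\D$ contains no line. We have shown that $\D$ is a homogeneous convex domain, with support function $\sigma$ and cone $\Omega$, and that $G\subset G(\D)$.

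\medskip
{\it The triangular group.} Let $G_0$ be the identity component of $G$, and $\mathfrak g$ its Lie algebra. Since $\Omega$ is connected, it is an orbit of $G_0$, and $\mathfrak gx=E$ for $x\in\Omega$. Continuous homomorphisms of Lie groups are smooth, so $\chi_i(h)$ and $\ell_h$ are smooth in $h$. Hence $\delta_i$ and $\sigma$ are smooth on $\Omega$. For $A\in\mathfrak g$, the function $\ip{\nabla\log\delta_i(x)}{Ax}$ is constant and the function $\ip{\nabla\sigma(x)}{Ax}$ is linear. By Cramer's rule, $\nabla\log\delta_i$ and $\nabla\sigma$ are rational.

Let $\widetilde G$ be the real algebraic group of the $h\in GL(E)$ which normalize $\mathfrak g$ and preserve the rational tensor fields $d\log\delta_1$, $d\log\delta_2$ and $\nabla^2\sigma$. It contains $G$. An element $h\in\widetilde G$ permutes the open orbits of $G_0$, so $h\Omega=\Omega$ when $h$ is close to $I$. In that case $\delta_i\circ h/\delta_i$ is constant, and $\sigma\circ h-\sigma$ is affine and homogeneous of degree one, so that $h\in G$. Thus $G_0$ is the identity component of $\widetilde G$, and $G_0=TK$ by (V1). The compact group $K$ fixes a point of the convex set $\Omega$, so $T$ is transitive on $\Omega$.

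Consequently $T$ is a triangular group of $\D$, the $\delta_i$ are generalized powers for $T$, and $G=G(\D,\delta_1,\delta_2)$. Finally, (\ref{gg}) gives (\ref{coset}) with $g_0=g(v')$ for any $v'\in O'$. \eop

By Proposition 2.2, the two solutions $X$ and $Y$ share the parameters $\Lambda,\theta,b,\varphi$. In the plane, for example, there are only two kinds of solutions up to a linear map: pairs of independent gamma coordinates $(p=2)$ and gamma-Gaussian laws $(p=q=1)$. When $\Omega$ is proper we must have $q=0$, and we obtain the following.

\stat{Corollary 3.5}{If, in Theorem 3.2, $X$ takes its values in a proper convex cone, then $X$ and $Y$ have Riesz distributions with the same scale parameter on a proper homogeneous cone. In particular, the closure of a proper open convex cone $\Lambda$ is the support of two independent absolutely continuous vectors whose sum is independent of some quotient if and only if $\Lambda$ is homogeneous.}

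Suppose that the support of $X$ is a closed symmetric cone. By (V2), $T$ is then the triangular group of some Jordan frame, and the $\delta_i$ are multiples of the usual generalized powers $\Delta_s$. So no algorithm leads to other laws than the Riesz laws, which answers the question of Ko{\l}odziejek (2016). For the Cholesky algorithm, (\ref{coset}) shows that the closed group $G(\D,\delta_1,\delta_2)$ contains the triangular group defining the algorithm. We thus recover Theorem 3.2 of Hassairi, Lajmi and Zine (2008).

Our theorem says nothing about singular laws, and it does not extend to them, even when $V$ has a density. Let $\xi,\xi'$ be independent positive variables with an arbitrary common density, and put $X=(\xi,\xi^2)$ and $Y=(\xi',\xi'^2)$. The sum $V$ determines the unordered pair $\{\xi,\xi'\}$, and
$$X=\tfrac12V+\epsilon\,z(V),\qquad z(V)=\tfrac12|\xi-\xi'|\,(1,\xi+\xi'),$$
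where the sign $\epsilon$ of $\xi-\xi'$ is independent of $V$. The vectors $V$ and $z(V)$ are almost surely linearly independent. If $g(V)$ sends them to the canonical basis of $\R^2$, then $U=(\frac12,\epsilon)$ is independent of $V$.

\section{Proofs of Theorems 3.3 and 3.4}

We assume (L) throughout this section. Let $X,Y$ be independent with densities $f_1,f_2$, and let $S_1,S_2$ be their closed supports. For $v\in O$, let $P_v$ be the probability with density $\sqrt{m_v}/\rho(v)$. It is continuous in $v$ for the total variation distance. Condition (\ref{H}) means that $hv=v'$ and $hP_v=P_{v'}$, and its constant is
\begin{equation}\label{c}
c=\frac{\rho(v')^2}{\rho(v)^2(\det h)^2}.
\end{equation}
Clearly $H(v',v'')H(v,v')\subset H(v,v'')$ and $H(v,v')^{-1}=H(v',v)$.

\subsection{Proof of Theorem 3.3}

We need three propositions.

\stat{Proposition 4.1}{i) The set $H(v,v')$ is nonempty for all $v,v'\in O$. If $v_j\to v$ and $v_j'\to v$, with $v,v_j,v_j'\in O$, there are $h_j\in H(v_j,v_j')$ with $h_j\to I$.

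ii) For every $v\in O$, we have $\supp P_v=S_1\cap(v-S_2)$.

iii) For every $y_0\in S_2$, we have $X+y_0\in O$ almost surely.}

\pf{Proof} i) Approximating $v$ and $v'$ by points of $O'$ and applying Lemma 2.1, we see that $H(v,v')\ne\emptyset$. Let now $v_j\to v$ and $k_j\in H(v,v_j)$. By Lemma 2.1, every subsequence of $(k_j)$ has a further subsequence converging to some $k\in H(v,v)$. Along it, $k_jk^{-1}\in H(v,v_j)$ tends to $I$. So the distance from $I$ to $H(v,v_j)$ tends to $0$. The assertion follows by composition.

ii) The inclusion $\supp P_v\subset S_1\cap(v-S_2)$ is obvious. The pair $(X,X+Y)$ has density $(x,v)\mapsto m_v(x)$. Hence, almost surely, $X+Y\in O$ and $X\in\supp P_{X+Y}$. The pairs $(x,y)$ with these two properties are therefore dense in $S_1\times S_2$. Given $x\in S_1\cap(v-S_2)$, take such pairs $(x_j,y_j)\to(x,v-x)$, and take $h_j\in H(x_j+y_j,v)$ with $h_j\to I$. Then $h_jx_j\in\supp P_v$ and $h_jx_j\to x$.

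iii) Let $\nu_\varepsilon$ be the law of $Y$ given $|Y-y_0|<\varepsilon$. The function $f_1*\nu_\varepsilon$ vanishes outside $O$, and it tends to $f_1(\cdot-y_0)$ in $L^1$ as $\varepsilon\to0$. \eop

For the next step we recall a result of Bony (1969, Section 2). A vector $\xi\ne0$ is \emph{normal} to a closed set $S$ at $y\in S$ if the open ball with centre $y+\xi$ and radius $|\xi|$ does not meet $S$. Equivalently,
\begin{equation}\label{normal}
2\ip\xi{z-y}\le|z-y|^2\qquad\text{for all }z\in S .
\end{equation}
A smooth vector field on an open set $N$ is \emph{tangent} to $S$ if, at each $y\in S\cap N$, it is orthogonal to all the normals at $y$. Bony proved that the tangent fields form a Lie algebra, and that an integral curve in $N$ of a tangent field lies in $S$ as soon as it meets $S$.

\stat{Proposition 4.2}{The sets $S_1$ and $S_2$ are cones. In particular they contain $0$.}

\pf{Proof} By symmetry it suffices to treat $S_2$. Fix $y_0\in S_2$. For an open ball $N$ centred at $y_0$, let $\mathfrak b(N)$ be the Lie algebra of the endomorphisms $A$ of $E$ such that the field $y\mapsto Ay$ is tangent to $S_2$ on $N$. It increases when $N$ decreases. Choose $N$ so that $\mathfrak b=\mathfrak b(N)$ has the largest possible dimension. Every smaller ball then gives the same algebra. Consequently $\mathfrak b$ is defined by at most $n^2$ equations
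$$\ip{\xi_i}{Ay_i}=0,$$
where $\xi_i$ is normal to $S_2$ at $y_i$, and the points $y_i\in N$ may be taken as close to $y_0$ as we wish.

By Proposition 4.1 iii), there is a compact set $S'\subset S_1$ of positive Lebesgue measure with $y_0+S'\subset O$. Translation is continuous in $L^1$. So, if the $y_i$ are close enough to $y_0$, the set
$$\Sigma=O\cap\bigcap_i\,(y_i+S_1)$$
has positive measure. We fix such points $y_i$, and a vector space $\mathfrak m$ complementary to $\mathfrak b$ in $\mathrm{End}(E)$.

Let $v,v'\in\Sigma$, and let $h\in H(v,v')$ be close to $I$. Write $h=e^Ae^B$, with $A\in\mathfrak b$ and $B\in\mathfrak m$ small. We claim that $B=0$. By Proposition 4.1 ii), $v-y_i\in\supp P_v$. Hence $v'-hy_i\in\supp P_{v'}$, which gives $hy_i\in S_2$. Exchanging $v$ and $v'$, we get $h^{-1}y_i\in S_2$. By Bony's theorem, the points
$$e^{-A}hy_i=e^By_i\qquad\text{and}\qquad e^Ah^{-1}y_i=e^{-B'}y_i,\quad\text{where }B'=e^ABe^{-A},$$
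also lie in $S_2$. Applying (\ref{normal}) to them, we obtain
$$\ip{\xi_i}{By_i}\le C\|B\|^2,\qquad -\ip{\xi_i}{B'y_i}\le C\|B\|^2,$$
where $C$ denotes constants independent of $v,v',h$. Now $\|B'-B\|\le C\|A\|\,\|B\|$, and the linear forms $B\mapsto\ip{\xi_i}{By_i}$ have no common zero in $\mathfrak m\setminus\{0\}$. It follows that
$$\|B\|\le C\|B\|\,(\|A\|+\|B\|).$$
So $B=0$ when $h$ is close enough to $I$, as claimed.

Take for $v$ a Lebesgue density point of $\Sigma$ lying in $\Sigma$. By the claim and Proposition 4.1 i), all the points of $\Sigma$ near $v$ lie in the orbit of $v$ under the connected Lie group with Lie algebra $\mathfrak b$. This orbit has positive measure, so $\mathfrak bv=E$. Hence there are $A_1,\dots,A_n\in\mathfrak b$ such that the homogeneous polynomial
$$\Pi(y)=\det(A_1y,\dots,A_ny)$$
is not zero. If $y\in S_2\cap N$ and $\Pi(y)\ne0$, the points $e^{t_1A_1}\cdots e^{t_nA_n}y$, with $t_1,\dots,t_n$ small, lie in $S_2$ and fill a neighbourhood of $y$. Thus $\partial S_2\cap N\subset\{\Pi=0\}$.

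Countably many such balls $N$ cover $S_2$. So $\partial S_2$ is contained in a cone $Z$ of Lebesgue measure zero. If $y\in S_2\setminus Z$, the ray $\{ty:t>0\}$ does not meet $\partial S_2$, and it is therefore contained in $S_2$. Since $Y$ has a density, $S_2\setminus Z$ is dense in $S_2$. Hence $S_2$ is a cone. \eop

\stat{Proposition 4.3}{After modification on a null set, each $f_i$ vanishes outside $O$ and is continuous on $O$, and $\{f_i>0\}$ is a union of connected components of $O$.}

\pf{Proof} We treat $f_1$. For $\varepsilon>0$ and a bounded Borel function $\psi\ge0$ with bounded support, put
$$J_\varepsilon(\psi)=\int\psi(y)f_2(\varepsilon y)\,dy,\qquad
M_\varepsilon(\psi,v)=\int\psi(y)f_1(v-\varepsilon y)f_2(\varepsilon y)\,dy .$$
The last integrand is $\psi(y)m_v(v-\varepsilon y)$. So (\ref{H}) and a change of variable give
\begin{equation}\label{cov}
M_\varepsilon(\psi,v')=c\,|\det h|\,M_\varepsilon(\psi\circ h,v),\qquad h\in H(v,v').
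\end{equation}

Let $\Psi$ be a countable family of continuous functions from $E$ to $[0,1]$, with compact support, having the following property: whenever a compact set lies in an open set, some $\psi\in\Psi$ equals $1$ on the former and has its support in the latter. Let $\psi\in\Psi$. If $\psi$ vanishes on $S_2$, then $J_\varepsilon(\psi)$ and $M_\varepsilon(\psi,\cdot)$ vanish for all $\varepsilon$, because $S_2$ is a cone. Otherwise, for the same reason, $J_\varepsilon(\psi)>0$ for all $\varepsilon$. In that case $M_\varepsilon(\psi,\cdot)/J_\varepsilon(\psi)$ is the convolution of $f_1$ with a probability carried by $\varepsilon\supp\psi$, and it tends to $f_1$ in $L^1$ as $\varepsilon\to0$. By a diagonal argument, there are a sequence $\varepsilon_j\to0$ and a set $E'$ of full measure in $E$ such that, writing $J_j$ and $M_j$ for $J_{\varepsilon_j}$ and $M_{\varepsilon_j}$,
\begin{equation}\label{lim}
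M_j(\psi,v)=(f_1(v)+o(1))\,J_j(\psi)\quad\text{as }j\to\infty,\qquad v\in E',\ \psi\in\Psi .
\end{equation}
Since $M_j(\psi,v)=0$ for $v\notin O$, the function $f_1$ vanishes on $E'\setminus O$.

We next prove a doubling inequality. We write $a_j\lesssim b_j$ if $a_j\le Cb_j$ for some constant $C$ and all large $j$. Let $\Gamma^+$ be the set of the $h\in GL(E)$ such that
$$J_j(\mathbf 1_F)\lesssim J_j(\mathbf 1_N)\quad\text{whenever $F$ is compact, $N$ is open and bounded, and }F\subset hN .$$
This set contains $I$. It is closed in $GL(E)$, because the condition $F\subset hN$ is open in $h$. It is stable under products: if $F\subset h_1h_2N$, there is a bounded open set $N'$ with $F\subset h_1N'$ and $\overline{N'}\subset h_2N$. Hence $\Gamma=\Gamma^+\cap(\Gamma^+)^{-1}$ is a closed subgroup of $GL(E)$.

Let $v,v'\in E'\cap\{f_1>0\}$ and $h\in H(v,v')$, and let $F\subset hN$ be as above. Choose $\psi'\in\Psi$ equal to $1$ on $F$ and supported in $hN$. Then choose $\psi\in\Psi$ equal to $1$ on $h^{-1}\supp\psi'$ and supported in $N$, so that $\psi'\circ h\le\psi$. By (\ref{lim}) and (\ref{cov}),
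$$J_j(\mathbf 1_F)\le J_j(\psi')\lesssim M_j(\psi',v')\lesssim M_j(\psi,v)\lesssim J_j(\psi)\le J_j(\mathbf 1_N).$$
Thus $h\in\Gamma^+$ and, by symmetry, $h\in\Gamma$. The Lie group $\Gamma$ therefore has an orbit of positive measure. Its Lie algebra $\mathfrak l$ then satisfies $\mathfrak ly=E$ for one point $y$, hence for all $y$ outside the zero set of a nonzero polynomial. As $S_2$ has positive measure, some $y_0\in S_2$ has an open orbit $\Gamma y_0$.

Choose $\psi_0,\psi_1\in\Psi$, both supported in $\Gamma y_0$, with $\psi_0(y_0)=1$ and $\psi_1=1$ on a neighbourhood of $\supp\psi_0$. Put $N_0=\{\psi_0>\frac12\}$. The support of $\psi_1$ is covered by finitely many compact sets, each of which lies in $hN_0$ for some $h\in\Gamma$. So there is a constant $C_0$ such that
\begin{equation}\label{doubling}
J_j(\psi_1)\le C_0\,J_j(\psi_0)\quad\text{for all large }j .
\end{equation}
Note that $J_j(\psi_0)>0$, since $y_0\in S_2$.

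For $h$ close to $I$, we have $\psi_0\circ h\le\psi_0+\omega(h)\psi_1$, where $\omega(h)=\sup|\psi_0\circ h-\psi_0|$ tends to $0$ as $h\to I$. Suppose in addition that $h\in H(v,v')$, with $v,v'\in E'\cap O$. Then (\ref{cov}) gives
$$M_j(\psi_0,v')\le c\,|\det h|\,\big(M_j(\psi_0,v)+\omega(h)M_j(\psi_1,v)\big).$$
We divide by $J_j(\psi_0)$ and let $j\to\infty$. By (\ref{lim}), (\ref{doubling}) and (\ref{c}),
$$f_1(v')\le\frac{\rho(v')^2}{\rho(v)^2\,|\det h|}\,\big(1+C_0\,\omega(h)\big)\,f_1(v).$$
Let $v_0\in O$ and $\tau>0$. By Proposition 4.1 i) and the continuity of $\rho$, the point $v_0$ has a neighbourhood in which $f_1(v')\le(1+\tau)f_1(v)$ for all $v,v'\in E'$. It follows that the restriction of $f_1$ to $E'\cap O$ extends continuously to $O$, and that the zero set of the extension is open and closed in $O$. \eop

\pf{Proof of Theorem 3.3} Take the versions of $f_1,f_2$ given by Proposition 4.3 and put $O_i=\{f_i>0\}$. Then $S_i=\overline{O_i}$ and $O=O_1+O_2$. Let $v\in O_1$. Since $0\in S_2$, Proposition 4.1 ii) gives $v\in\supp P_v$. For any $v'\in O$ and $h\in H(v,v')$, it follows that $v'=hv\in\supp P_{v'}\subset S_1$. So $O_1$ is dense in $O$. Being a union of components of $O$, it equals $O$. In the same way $O_2=O$, and therefore $O+O=O$.

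The closed cone $\overline O=S_1$ is thus stable under addition, and so it is convex. Let $\Omega$ be its interior, which contains $O$. For $v\in\Omega$, the open convex set
$$\Omega_v=\Omega\cap(v-\Omega)$$
contains $v/2$. The open sets $O\cap\Omega_v$ and $(v-O)\cap\Omega_v$ are both dense in $\Omega_v$, so they meet. Hence $v\in O+O=O$. This proves that $O=\Omega$.

The function $m_v$ is continuous and positive on $\Omega_v$ and vanishes elsewhere. If $h\in H(v,v')$, the open convex sets $h\Omega_v$ and $\Omega_{v'}$ differ by a null set, so they are equal. By continuity, (\ref{H}) holds at every point of $\Omega_v$, which is (\ref{FE}). Finally, $\Omega=\bigcup_{t>0}t\Omega_v$ for each $v\in\Omega$, and therefore $h\Omega=\Omega$. \eop

\subsection{Proof of Theorem 3.4}

On each ray we shall meet the Olkin--Baker equation (see Baker (1976)). For continuous functions it is solved as follows.

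\stat{Lemma 4.4}{Let $a_1,a_2,\gamma$ be continuous on $(0,\infty)$ and $\kappa$ continuous on $(0,1)$, with
$$a_1(\xi)+a_2(\eta)=\gamma(\xi+\eta)+\kappa\Big(\frac\xi{\xi+\eta}\Big),\qquad \xi,\eta>0 .$$
Then $a_i(t)=a_i(1)+\alpha_i\log t+(1-t)\beta$ for some real numbers $\alpha_1,\alpha_2,\beta$.}

\pf{Proof} In the sense of distributions, the operator $(\partial_\xi-\partial_\eta)(\xi\partial_\xi+\eta\partial_\eta)$ annihilates the right-hand side. Hence $(\xi a_1'(\xi))'=(\eta a_2'(\eta))'$, and both sides equal a constant $-\beta$. It remains to integrate twice. \eop

\pf{Proof of Theorem 3.4} Put $F_i=\log f_i$ on $\Omega$. For $h\in H(v,v')$, equation (\ref{FE}) reads
\begin{equation}\label{log}
F_1(hx)+F_2(hy)=F_1(x)+F_2(y)+\log c,\qquad x,y\in\Omega,\ x+y=v .
\end{equation}

{\it The form of the densities.} Take $x=tv$ and $y=(1-t)v$ in (\ref{log}). We see that, for all $v,v'\in\Omega$,
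\begin{equation}\label{ray}
F_1(tv')+F_2((1-t)v')-F_1(tv)-F_2((1-t)v)\quad\text{does not depend on }t\in(0,1).
\end{equation}
With $v'=sv$ and $s>0$, this shows that the functions $a_i(t)=F_i(tv)$ satisfy the equation of Lemma 4.4. Hence
$$F_i(tv)=F_i(v)+\alpha_i(v)\log t+(1-t)\sigma(v),\qquad t>0,$$
with the same number $\sigma(v)$ for $i=1,2$. Inserting this in (\ref{ray}), we find that $\alpha_1$ and $\alpha_2$ do not depend on $v$. The choice $t=2$ shows that $\sigma$ is continuous. Replacing $v$ by $sv$ and comparing the coefficients of $t$, we get $\sigma(sv)=s\sigma(v)$. The function $\delta_i=f_ie^\sigma$ is then positive, continuous and homogeneous of degree $\alpha_i$.

\medskip
{\it The functions $\delta_i$.} Fix $h\in H(v,v')$ and put $\ell=\sigma\circ h-\sigma$. For $x\in\Omega$ and small $t>0$, apply (\ref{log}) to the pair $(tx,v-tx)$. We obtain
$$\log\frac{\delta_1(hx)}{\delta_1(x)}-t\,\ell(x)=\log c+F_2(v-tx)-F_2(v'-thx).$$
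As $t\to0$, the right-hand side has a limit which does not depend on $x$. So $\delta_1\circ h$ is proportional to $\delta_1$. By symmetry, $\delta_2\circ h$ is proportional to $\delta_2$. Equation (\ref{log}) now says that $\ell(x)+\ell(v-x)$ is constant on $\Omega_v$. Letting $x\to0$ along a ray, we get
\begin{equation}\label{ell}
\ell(x)+\ell(v-x)=\ell(v),\qquad x\in\Omega_v .
\end{equation}

{\it Convexity of $\sigma$.} Fix $v\in\Omega$ and put, on $\Omega_v$,
$$q(x)=\sigma(x)+\sigma(v-x)-\sigma(v),\qquad \pi(dx)=\delta_1(x)\delta_2(v-x)\,dx .$$
The function $m_v$ is integrable for almost all $v\in\Omega$, hence for all $v\in\Omega$ by (\ref{H}). Thus $\int e^{-q}d\pi<\infty$. Take $h\in H(v,v/2)$ and put $k=2h$. Then $kv=v$ and $k\Omega_v=\Omega_v$, and (\ref{ell}) gives $q(kx)=2q(x)$. Since $\delta_i\circ k$ is proportional to $\delta_i$, there is a constant $\lambda>0$ such that $\pi(kB)=\lambda\pi(B)$ for all Borel sets $B\subset\Omega_v$. If $q$ took a negative value, the open set $B=\{q<-\tau\}$ would be nonempty for some $\tau>0$. We would then have
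$$\int e^{-q}d\pi\ \ge\ \int_{k^jB}e^{-q}d\pi\ \ge\ e^{2^j\tau}\lambda^j\pi(B)\longrightarrow\infty\qquad\text{as }j\to\infty,$$
which is absurd. So $q\ge0$. As $v$ is arbitrary, $\sigma$ is subadditive on $\Omega$. Being homogeneous of degree one, it is convex, and it is therefore differentiable on a dense subset of $\Omega$.

\medskip
{\it Linearity of $\sigma\circ h-\sigma$.} Let $h\in H(v,v')$, and suppose first that $\sigma$ is differentiable at $v$ and at $v'$. Then $\ell=\sigma\circ h-\sigma$ is differentiable at $v$. For $x\in\Omega$ and small $t>0$, (\ref{ell}) gives $\ell(v-tx)=\ell(v)-t\ell(x)$. Hence $\ell(x)=\ip{\nabla\ell(v)}{x}$.

In general, choose points of differentiability $v_j\to v$ and $v_j'\to v'$. By Proposition 4.1 i), there are $k_j\in H(v_j,v)$ and $k_j'\in H(v',v_j')$ tending to $I$. The maps $k_j'hk_j\in H(v_j,v_j')$ tend to $h$. So $\sigma\circ h-\sigma$ is a pointwise limit on $\Omega$ of linear functions, and it is linear. \eop

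\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Andersson, S.A. and Wojnar, G.G. (2004). Wishart distributions on homogeneous cones. {\it J. Theoret. Probab.} 17, 781--818.
\item Baker, J.A. (1976). On the functional equation $f(x)g(y)=p(x+y)q(x/y)$. {\it Aequationes Math.} 14, 493--506.
\item Barndorff-Nielsen, O. (1978). {\it Information and Exponential Families in Statistical Theory}. Wiley.
\item Billingsley, P. (1966). Convergence of types in $k$-space. {\it Z. Wahrsch. Verw. Gebiete} 5, 175--179.
\item Bobecka, K. and Weso{\l}owski, J. (2002). The Lukacs--Olkin--Rubin theorem without invariance of the ``quotient''. {\it Studia Math.} 152, 147--160.
\item Bony, J.-M. (1969). Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es. {\it Ann. Inst. Fourier} 19, 277--304.
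\item Boutouria, I. (2009). Characterization of the Wishart distribution on homogeneous cones in the Bobecka and Wesolowski way. {\it Comm. Statist. Theory Methods} 38, 2552--2566.
\item Boutouria, I., Hassairi, A. and Massam, H. (2011). Extension of the Olkin and Rubin characterization to the Wishart distribution on homogeneous cones. {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 14. arXiv:1002.1451.
\item Casalis, M. (1991). Familles exponentielles naturelles sur $\R^d$ invariantes par un groupe. {\it Internat. Statist. Rev.} 59, 241--262.
\item Casalis, M. (1996). The $2d+4$ simple quadratic natural exponential families on $\R^d$. {\it Ann. Statist.} 24, 1828--1854.
\item Casalis, M. and Letac, G. (1996). The Lukacs--Olkin--Rubin characterization of Wishart distributions on symmetric cones. {\it Ann. Statist.} 24, 763--786.
\item Gindikin, S.G. (1964). Analysis in homogeneous domains. {\it Russian Math. Surveys} 19, 1--89.
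\item Hassairi, A. and Lajmi, S. (2001). Riesz exponential families on symmetric cones. {\it J. Theoret. Probab.} 14, 927--948.
\item Hassairi, A., Lajmi, S. and Zine, R. (2008). A characterization of the Riesz probability distribution. {\it J. Theoret. Probab.} 21, 773--790. arXiv:0706.0679.
\item Ishi, H. and Ko{\l}odziejek, B. (2019). Characterization of the Riesz exponential family on homogeneous cones. {\it Colloq. Math.} 158. arXiv:1605.03896.
\item Ko{\l}odziejek, B. (2016). The Lukacs--Olkin--Rubin theorem on symmetric cones without invariance of the ``quotient''. {\it J. Theoret. Probab.} 29, 550--568. arXiv:1403.0236.
\item Lukacs, E. (1955). A characterization of the gamma distribution. {\it Ann. Math. Statist.} 26, 319--324.
\item Marsaglia, G. (1989). The $X+Y$, $X/Y$ characterization of the gamma distribution. In {\it Contributions to Probability and Statistics: Essays in Honor of Ingram Olkin}. Springer, 91--98.
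\item Olkin, I. and Rubin, H. (1962). A characterization of the Wishart distribution. {\it Ann. Math. Statist.} 33, 1272--1280.
\item Shima, H. (1980). Homogeneous Hessian manifolds. {\it Ann. Inst. Fourier} 30, 91--128.
\item Vinberg, E.B. (1961). The Morozov--Borel theorem for real Lie groups. {\it Dokl. Akad. Nauk SSSR} 141, 270--273.
\item Vinberg, E.B. (1963). The theory of homogeneous convex cones. {\it Trudy Moskov. Mat. Obshch.} 12, 303--358.
\end{list}}
\end{document}
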